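\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ext}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}{{\not\negmedspace\nabla}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}

\title[Null-form wave equations outside an obstacle]
{A short proof of global existence for null-form wave equations
outside a star-shaped obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Metcalfe and Sogge on global existence
for multiple speed quasilinear null-form wave equations outside a star-shaped
obstacle in three dimensions. It uses a single energy estimate, which is
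allowed to grow slowly and makes no use of the null condition. All decay is
then obtained by integrating along lines in the $(t,r)$-plane.
\end{abstract}

\maketitle

\section{Introduction}

By combining the space-time $L^2$ method of Keel, Smith, and Sogge \cite{KSS2}
with John's method of integration along characteristics \cite{J}, we give a
short proof of the main theorem of Metcalfe and Sogge \cite{MS}. That theorem
provides global solutions to multiple speed quasilinear wave equations with the
null condition and small data, outside a star-shaped obstacle. Apart from local
existence, we quote only the Sobolev and Hardy inequalities and standard
elliptic theory.

Without an obstacle, the result goes back to Christodoulou \cite{Ch} and
Klainerman \cite{K} for one speed, and to Yokoyama \cite{Y} and Sideris and Tu
\cite{ST} for several. The exterior problem was treated in \cite{KSS},
\cite{MS1}, and \cite{MNS}. The proof in \cite{MS} dispensed with the
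fundamental solution. It couples a bounded energy of low order to a growing
energy of high order. To bound the former, it carries the null structure
through the variable coefficient estimates and uses Klainerman-Sideris
inequalities with boundary terms.

Other simplified proofs have appeared since. Katayama and Kubo \cite{KK} avoid
the scaling vector field for compactly supported data. They use weighted
$L^\infty$ bounds coming from the fundamental solution, and the exponential
decay of local energy. Lindblad, Nakamura, and Sogge \cite{LNS} keep the two
energies. They use a space-time estimate for derivatives tangent to the light
cones, Klainerman-Sideris inequalities, and again the exponential decay of
local energy. Both papers allow more general obstacles and nonlinearities than
\cite{MS}, but require more decay of the data. Facci and Metcalfe \cite{FM}
give a proof by $r^p$-weighted estimates when there is only one speed.

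Our proof needs no low order energy, no space-time estimate for tangential
derivatives, no fundamental solution, and no theorem on the decay of local
energy. We run a continuity argument on the pointwise bound
\[
|\Gamma^a\partial u|\le\eta\bigl((1+r)^{-5/4}+(1+t)^{-1}\bigr),\qquad |a|\le5,
\]
where $\Gamma$ stands for translations, rotations, and scaling. In the energy
estimate, the first term is absorbed by the Keel-Smith-Sogge norm and the
second is handled by Gronwall's inequality. So the energy grows at most like
$t^{1/100}$. Away from the wave zone, two applications of the fundamental
theorem of calculus recover the pointwise bound with a power to spare. In the
wave zone it remains to remove a small power of $t$ from the outgoing part of
each component, and one integration along its characteristic does this. That
integration is the only place where the null condition and the separation of
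the speeds are used.

The individual tools are not new. The multiplier in Section 2 is a variant of
those of Morawetz \cite{M}, Rodnianski \cite{Sterb}, and Metcalfe and Sogge
\cite{MS3}, and the vector fields that preserve the boundary condition come
from \cite{MS1,MS}. Scaling is used to turn a space-time $L^2$ bound into time
decay in Metcalfe, Tataru, and Tohaneanu \cite{MTT}. Lemma \ref{lem:ray} is a
one-dimensional form of estimates of Klainerman and Sideris \cite{KS,Si}.
Integration along characteristics was applied to multiple speeds by Agemi and
Yokoyama \cite{AY} and to exterior domains in \cite{KK}, and it is paired with
slowly growing energies by Lindblad and Rodnianski \cite{LR}. Our contribution
is an arrangement of these ideas in which the boundary is met in only one
estimate, and the null condition in none of the $L^2$ estimates.

We turn to the statement. Let $\K\subset\R^3$ be compact with smooth boundary,
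and star-shaped with respect to the origin. Thus the origin is interior to
$\K$, and $x\cdot n\ge0$ on $\partial\K$, where $n$ is the unit normal pointing
out of $\K$. Put $\ext=\R^3\setminus\K$. Smooth functions on $\ext$ are
understood to be smooth up to the boundary. Given speeds $c_1>\dots>c_D>0$, let
$c=\operatorname{diag}(c_1,\dots,c_D)$ and $\Box=\partial_t^2-c^2\Delta$. We
consider
\begin{equation}\label{eq}
\begin{cases}
\Box u=Q(u,u),\qquad (t,x)\in\R_+\times\ext,\\
u|_{\partial\K}=0,\qquad u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g,
\end{cases}
\end{equation}
for $u=(u^1,\dots,u^D)$, where
\[
Q^I(v,w)=\sum_{J,K=1}^D B^{IJ,\alpha\beta}_{K,\gamma}\,
\partial_\gamma v^K\,\partial_\alpha\partial_\beta w^J .
\]
Repeated Greek indices are summed from $0$ to $3$, with $\partial_0=\partial_t$.
The real constants $B$ satisfy the symmetry conditions
\begin{equation}\label{sym}
B^{IJ,\alpha\beta}_{K,\gamma}=B^{JI,\alpha\beta}_{K,\gamma}
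=B^{IJ,\beta\alpha}_{K,\gamma}
\end{equation}
and, for each $I$, the null condition
\begin{equation}\label{null}
B^{II,\alpha\beta}_{I,\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0
\quad\text{if}\quad \xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
\end{equation}
The data are compatible to infinite order if all the functions
$\partial_t^ku(0,\cdot)$, computed formally from \eqref{eq}, vanish on
$\partial\K$.

\begin{theorem}\label{main}
Assume \eqref{sym} and \eqref{null}. There is an $\eps_0>0$ with the following
property. If $f,g\in C^\infty(\ext)$ are compatible to infinite order and
\begin{equation}\label{small}
\eps:=\sum_{|\mu|\le10}\Bigl(\|\jb{x}^{|\mu|}\partial_x^\mu\nabla f\|_2
+\|\jb{x}^{|\mu|}\partial_x^\mu g\|_2\Bigr)\le\eps_0,
\end{equation}
then \eqref{eq} has a unique solution $u\in C^\infty([0,\infty)\times\ext)$.
\end{theorem}

This is the theorem of \cite{MS}, with $10$ derivatives in place of the $30$
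used there. Condition \eqref{small} allows $f$ to tend to a nonzero constant at
infinity, and then the space-time $L^2$ bounds can fail. An example is a small
multiple of $1-1/|x|$ outside the unit ball, when $B=0$. This case is not
discussed in \cite{MS}. We include it by a short supplementary argument.

Section 2 contains the energy estimate, and Section 3 derives pointwise decay
from it. Theorem \ref{main} is proved in Section 4.

\section{Energy and Keel-Smith-Sogge estimates}

The equation is invariant under $u\mapsto\lambda^{-1}u(\lambda t,\lambda x)$,
so we may assume that $\K\subset\{|x|<1\}$. We write $r=|x|$, $\rho=1+r$,
$\jb{y}=(1+|y|^2)^{1/2}$, and $v'=\partial v=(\partial_tv,\nabla v)$. Implicit
constants depend only on $\K$, $c$, and $B$. Set
\[
\tn{F}_T=\sup_{0\le t\le T}\|F(t)\|_{L^2(\ext)}
+\|\rho^{-5/8}F\|_{L^2([0,T]\times\ext)},
\qquad e[v]=|v'|+\frac{|v|}{\rho}.
\]
If $v$ vanishes on $\partial\K$ and for large $x$, Hardy's inequality gives
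\begin{equation}\label{hardy}
\|e[v](t)\|_2\lesssim\|v'(t)\|_2 .
\end{equation}

\subsection{The basic estimate}
Let $h^{\alpha\beta}=h^{\beta\alpha}$ be smooth functions with values in the
symmetric $D\times D$ matrices, and let
$\Box_h=\Box+h^{\alpha\beta}\partial_\alpha\partial_\beta$. One multiplier
controls both parts of the norm.

\begin{lemma}\label{lem:kss}
Suppose that $\sup|h|$ is sufficiently small. If $v$ is smooth on
$[0,T]\times\ext$ and vanishes on $\partial\K$ and for large $x$, then
\[
\tn{e[v]}_T^2\lesssim\|v'(0)\|_2^2
+\int_0^T\!\!\int_\ext\Bigl(|\Box_hv|+(|h|+|h'|)e[v]\Bigr)e[v]\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Write $\Box_h=A^{\alpha\beta}\partial_\alpha\partial_\beta$. For a large
constant $\Lambda$, put
\[
\varphi=1-\rho^{-1/4},\qquad q=\varphi/r,\qquad
X=\Lambda\partial_t+\varphi\,\partial_r,\qquad Mv=Xv+qv .
\]
Then $q\lesssim\rho^{-1}$, $|\nabla q|\lesssim\rho^{-2}$, and
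$|Mv|\lesssim e[v]$. Define
\[
P^\alpha=A^{\alpha\beta}\partial_\beta v\cdot Mv
-\tfrac12X^\alpha A^{\beta\gamma}\partial_\beta v\cdot\partial_\gamma v
+\tfrac12(\partial_\alpha q)|cv|^2 .
\]
By the symmetry of $A$, the second derivatives of $v$ in
$\partial_\alpha P^\alpha-\Box_hv\cdot Mv$ cancel. The remaining terms that
contain $h$ are $O\bigl((|h|+|h'|)e[v]^2\bigr)$. The others add up to
\[
-\sum_{j,k=1}^3(\partial_jX^k)\,c\partial_jv\cdot c\partial_kv
+\bigl(q-\tfrac12\operatorname{div}X\bigr)\bigl(|\partial_tv|^2-|c\nabla v|^2\bigr)
+\tfrac12(\Delta q)|cv|^2 .
\]
Since $\operatorname{div}X=\varphi'+2q$ and $\Delta q=\varphi''/r$, this equals
$-\mathcal B$, where
\[
\mathcal B=\frac{\varphi'}2\bigl(|\partial_tv|^2+|c\partial_rv|^2\bigr)
+\Bigl(q-\frac{\varphi'}2\Bigr)|c\ang v|^2-\frac{\varphi''}{2r}|cv|^2
\]
and $\ang$ is the angular part of the gradient. Now
$\varphi'=\frac14\rho^{-5/4}$, $\varphi''=-\frac5{16}\rho^{-9/4}$, and
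$q\ge\varphi'$ by concavity. Hence $\mathcal B\gtrsim\rho^{-5/4}e[v]^2$.

Next,
\[
P^0=\tfrac12\Lambda\bigl(|\partial_tv|^2+|c\nabla v|^2\bigr)
+O\bigl((1+\Lambda|h|)e[v]^2\bigr),
\]
with a constant independent of $\Lambda$. By \eqref{hardy}, if $\Lambda$ is
fixed large and $h$ is small, then
$\int P^0\,dx\approx\|e[v]\|_2^2\approx\|v'\|_2^2$. On $\partial\K$ we have
$v=\partial_tv=0$ and $\partial_jv=n_j\partial_nv$. Therefore
\[
\sum_{j=1}^3n_jP^j=\tfrac12\,q\,(x\cdot n)\sum_{j,k=1}^3
n_jn_kA^{jk}\partial_nv\cdot\partial_nv\le0,
\]
because $\sum n_jn_kA^{jk}=-c^2+O(|h|)$. The divergence theorem now gives
\[
\frac d{dt}\int_\ext P^0\,dx+\int_\ext\mathcal B\,dx
\le C\int_\ext\Bigl(|\Box_hv|+(|h|+|h'|)e[v]\Bigr)e[v]\,dx,
\]
and we integrate in $t$.
\end{proof}

\subsection{The higher order estimate}
Fix a smooth function $\chi(x)$ that equals $0$ for $r\le1$ and $1$ for
$r\ge3/2$, and let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. Let $Y$ denote
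any of the fields
\[
\chi\Omega_{12},\quad\chi\Omega_{13},\quad\chi\Omega_{23},\quad
L=t\partial_t+\chi r\partial_r .
\]
They preserve the Dirichlet condition. Let $\Gamma$ denote any of the $Y$ or
the $\partial_\alpha$. We write $Y^a$ and $\Gamma^a$ for words of length $|a|$
in these fields, and set
\[
|v|_k=\sum_{|a|\le k}|\Gamma^av| .
\]
Each commutator $[\partial_\alpha,Y]$ is a combination of the $\partial_\beta$
whose coefficients are smooth, independent of $t$, and constant for $r\ge3/2$.
Consequently
\[
|v'|_k\approx\sum_{|a|\le k}|(\Gamma^av)'|
\approx\sum_{|\mu|+|a|\le k}|\partial^\mu(Y^av)'| .
\]

The uncut rotations commute with $\Box$, and
$[\Box,t\partial_t+r\partial_r]=2\Box$. Let $\hat Y^a$ be $Y^a$ with each $L$
replaced by $L+2$. Induction on $|a|$ gives
\begin{equation}\label{comm}
\Box Y^a=\hat Y^a\Box+\sum_{|b|<|a|}\ \sum_{1\le|\mu|\le2}
\beta_{ab\mu}(x)\,\partial_x^\mu Y^b,
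\end{equation}
where the $\beta_{ab\mu}$ are smooth and supported in $r\le3/2$. The point is
that they do not depend on $t$.

For the rest of the paper,
\[
E(t)=\tn{\,|u'|_{10}}_t,\qquad \omega(t,x)=\rho^{-5/4}+(1+t)^{-1},
\qquad\kappa=\tfrac1{100}.
\]

\begin{proposition}\label{prop:energy}
The following holds for all sufficiently small $\eta>0$. Let $u$ be a smooth
solution of \eqref{eq} on $[0,T]\times\ext$ that vanishes for large $x$ and
satisfies
\begin{equation}\label{boot}
|u'|_5\le\eta\,\omega .
\end{equation}
Then $E(t)\lesssim E(0)(1+t)^\kappa$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
Put $h^{IJ,\alpha\beta}=-\sum_KB^{IJ,\alpha\beta}_{K,\gamma}\partial_\gamma u^K$,
so that $\Box_hv=\Box v-Q(u,v)$. By \eqref{sym} and \eqref{boot}, $h$ has the
required symmetries and $|h|+|h'|\lesssim\eta\omega$. For $|a|\le10$, Leibniz's
rule gives
\begin{equation}\label{leib}
|\Gamma^aQ(u,u)-Q(u,\Gamma^au)|+|Q(u,u)|_9
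\lesssim|u'|_5|u'|_{10}\le\eta\omega|u'|_{10}.
\end{equation}
Indeed, every term is bounded by some $|u'|_i|u'|_j$ with $i+j\le11$ and
$i,j\le10$.

We use induction on the number of fields $Y$. Let $W_{-1}=0$ and
\[
W_j=\sum_{|a|\le j}\ \sum_{|\mu|\le10-|a|}|\partial^\mu(Y^au)'|,\qquad0\le j\le10,
\]
so that $W_{10}\approx|u'|_{10}$. We claim that
\begin{equation}\label{induct}
\tn{W_j}_t^2\lesssim\mathcal R+\tn{W_{j-1}}_t^2,\qquad
\mathcal R:=E(0)^2+\eta^2E(t)^2+\eta\int_0^t\frac{E(s)^2}{1+s}\,ds .
\end{equation}
Granting this, $E(t)^2\lesssim\mathcal R$. We absorb the term $\eta^2E(t)^2$,
and Gronwall's inequality gives $E(t)\lesssim E(0)(1+t)^{C\eta}$. This proves
the proposition once $C\eta\le\kappa$.

To prove \eqref{induct}, let $v=\partial_t^kY^au$ with $|a|\le j$ and
$k+|a|\le10$. Then $v$ vanishes on $\partial\K$. By \eqref{comm} and
\eqref{leib},
\begin{align}
|\Box_hv|&\lesssim\eta\omega|u'|_{10}+\mathbf 1_{\{r\le2\}}W_{j-1},\label{top}\\
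|\nabla^l\Box v|&\lesssim\eta|u'|_{10}+W_{j-1}
\qquad\text{if }l+k+|a|\le9.\label{low}
\end{align}
Insert \eqref{top} in Lemma \ref{lem:kss}. We estimate the terms containing
$\rho^{-5/4}$ or $\mathbf 1_{\{r\le2\}}$ by the Schwarz inequality in
space-time. For those containing $(1+s)^{-1}$ we use the Schwarz inequality in
$x$ and \eqref{hardy}. The result is
\[
\tn{e[v]}_t^2\lesssim E(0)^2
+\Bigl(\eta\tn{e[v]}_t+\eta E(t)+\tn{W_{j-1}}_t\Bigr)\tn{e[v]}_t
+\eta\int_0^t\frac{E(s)^2}{1+s}\,ds .
\]
Hence $\tn{v'}_t^2\lesssim\mathcal R+\tn{W_{j-1}}_t^2$. This bounds all the
terms of $W_j$ in which at most one spatial derivative falls on $Y^au$.

For the others we use the elliptic estimate
\begin{equation}\label{ell}
\tn{\nabla^{l+2}v}_t\lesssim\sum_{i\le l}\tn{\nabla^i\Delta v}_t+\tn{\nabla v}_t,
\qquad v|_{\partial\K}=0 .
\end{equation}
To obtain it, apply the boundary regularity estimate and Poincar\'e's
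inequality near $\K$, and the interior estimate to $v$ minus its mean on unit
balls elsewhere. Then square and sum, with weight $1$ or $\rho^{-5/4}$.

Suppose that $l+k+|a|\le9$, and substitute $c^2\Delta v=\partial_t^2v-\Box v$ in
\eqref{ell}. The terms $\nabla^i\Box v$ are controlled by \eqref{low}. The
terms $\nabla^i\partial_t^2v$ and $\nabla v$ occur in $W_j$ and have fewer
spatial derivatives than $\nabla^{l+2}v$. Induction on the number of spatial
derivatives therefore gives \eqref{induct}.
\end{proof}

\section{Decay estimates}

In the region $r\ge2$ the $\Gamma$ are the usual translations, rotations, and
scaling. There we write $x=r\theta$ with $\theta\in S^2$, and we measure the
derivatives tangent to the cones of speed $c_I$ by
\[
|\bar\partial_Iv|=|(\partial_t+c_I\partial_r)v|+r^{-1}\sum_{i<j}|\Omega_{ij}v| .
\]

\subsection{The null form estimate}
The following bound is standard; compare \cite{ST,LNS}.

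\begin{lemma}\label{lem:null}
Let $\mathcal N(v,w)=b^{\alpha\beta}_\gamma\,\partial_\gamma v\,
\partial_\alpha\partial_\beta w$ be a scalar form with constant coefficients.
Suppose that its symbol
$p(\xi)=b^{\alpha\beta}_\gamma\xi_\alpha\xi_\beta\xi_\gamma$ vanishes on the
cone in \eqref{null}. Then, for $r\ge2$,
\[
|\mathcal N(v,v)|_5\lesssim|v'|_6\sum_{|a|\le6}|\bar\partial_I\Gamma^av| .
\]
\end{lemma}

\begin{proof}
The vector $\xi=(1,-\theta/c_I)$ lies on the cone, and
$\partial_\alpha v=\xi_\alpha\partial_tv+O(|\bar\partial_Iv|)$. Applying this
twice gives $\partial_\alpha\partial_\beta w=\xi_\alpha\xi_\beta\partial_t^2w
+O(|\bar\partial_Iw'|)$. Since $p(\xi)=0$,
\[
|\mathcal N(v,w)|\lesssim|\bar\partial_Iv||w''|+|v'||\bar\partial_Iw'| .
\]
Moreover, $\Gamma\mathcal N(v,w)=\mathcal N(\Gamma v,w)+\mathcal N(v,\Gamma w)
+\tilde{\mathcal N}(v,w)$. The symbol of $\tilde{\mathcal N}$ is $0$ for a
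translation, $-3p$ for $L$, and
$\pm(\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i})p$ for $\Omega_{ij}$. Each of
these vanishes on the cone, so we may iterate.
\end{proof}

\subsection{Weighted Sobolev estimates}
The first estimate below gives decay in $r$. The second gives decay in $t$ near
the obstacle. Neither uses the equation.

\begin{lemma}\label{lem:sob}
Let $u$ be smooth and vanish for large $x$. For $r\ge2$ and $\theta\in S^2$,
\begin{equation}\label{sob}
\int_2^\infty\bigl(s^2|u'|_8^2+|u|_8^2\bigr)(t,s\theta)\,ds
+\bigl(r|u|_8^2+r^2|u'|_7^2\bigr)(t,r\theta)\lesssim E(t)^2 .
\end{equation}
For all $x\in\ext$,
\begin{equation}\label{near}
|u'|_5(t,x)\lesssim\rho^{9/8}(1+t)^{-1/2}E(t).
\end{equation}
\end{lemma}

\begin{proof}
The embedding $H^2(S^2)\subset L^\infty(S^2)$ gives
$\int_2^\infty s^2|u'|_8^2\,ds\lesssim E(t)^2$. The rest of \eqref{sob} follows
from three elementary inequalities for functions $F(s)$ vanishing for large
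$s$:
\begin{gather*}
\int_2^\infty F^2\,ds\le4\int_2^\infty s^2F_s^2\,ds,\qquad
rF(r)^2\le\int_r^\infty s^2F_s^2\,ds,\\
r^2F(r)^2\le2\int_r^\infty s^2|FF_s|\,ds .
\end{gather*}

For \eqref{near}, let $F=\Gamma^au'$ with $|a|\le5$. Since
$t\partial_t=L-\chi r\partial_r$, we have
$(1+t)|\partial_tF|\lesssim\rho|u'|_6$. Integrating
$\partial_t\bigl((1+t)|F|^2\bigr)$ at fixed $x$, we find
\[
(1+t)|F(t,x)|^2\lesssim|F(0,x)|^2+\rho\int_0^t|u'|_6^2(s,x)\,ds .
\]
By Sobolev's lemma in a unit neighborhood of $x$, the first term is $O(E(0)^2)$
and the integral is $O(\rho^{5/4}E(t)^2)$.
\end{proof}

\subsection{A Klainerman-Sideris estimate on rays}
Let $u$ solve \eqref{eq}. For $v=\Gamma^au^I$, $\lambda=\pm c_I$, and $r\ge2$,
put
\[
w_\lambda=(\partial_t-\lambda\partial_r)(rv).
\]
In polar coordinates the equation for $v$ reads
\begin{equation}\label{transport}
(\partial_t+\lambda\partial_r)w_\lambda=G,\qquad
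G:=r(\partial_t^2-c_I^2\Delta)v+\frac{c_I^2}r\sum_{i<j}\Omega_{ij}^2v .
\end{equation}
The coefficients $\beta_{ab\mu}$ in \eqref{comm} vanish in this region, so
\begin{equation}\label{G}
|G|\lesssim r|Q^I(u,u)|_{|a|}+r^{-1}|u|_{|a|+2}.
\end{equation}

\begin{lemma}\label{lem:ray}
Let $u$ be a smooth solution of \eqref{eq} that vanishes for large $x$. Suppose
that $E(t)\lesssim\eps(1+t)^\kappa$ with $\eps\le1$. Then, for $r\ge2$ and
$v=\Gamma^au^I$ with $|a|\le6$,
\begin{align}
r|\bar\partial_Iv|&\lesssim\eps(1+t)^{2\kappa}r^{-1/2},\label{good}\\
|w_{c_I}|+r|v'|&\lesssim\eps(1+t)^{2\kappa}
\bigl(r^{-1/2}+\jb{r-c_It}^{-1/2}\bigr).\label{all}
\end{align}
\end{lemma}

\begin{proof}
Fix $t$ and $\theta$, and write $w=w_\lambda$ and $E=E(t)$. We have
$|w|+|Lw|\lesssim r|u'|_7+|u|_7$ and, by \eqref{G},
$r|G|\lesssim r^2|u'|_7^2+|u|_8$. Thus \eqref{sob} gives $|w|\lesssim E$ and
\begin{equation}\label{rayL2}
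\int_2^\infty\bigl(w^2+(Lw)^2\bigr)\,dr\lesssim E^2,\qquad
\int_2^\infty r^2G^2\,dr\lesssim(E+E^2)^2 .
\end{equation}
By \eqref{transport}, $(r-\lambda t)\partial_rw=Lw-tG$. Therefore
\[
\partial_r\bigl((r-\lambda t)w^2\bigr)=w^2+2w(Lw-tG).
\]
Integrate from $r$ to $\infty$, and use \eqref{rayL2} and $|w|\lesssim E$. This
yields
\[
\jb{r-\lambda t}\,w^2\lesssim(1+t/r)(E^2+E^3).
\]
Since $|\lambda|t\le r+|r-\lambda t|$, it follows that
\[
|w_\lambda|\lesssim\eps(1+t)^{2\kappa}\bigl(r^{-1/2}+\jb{r-\lambda t}^{-1/2}\bigr).
\]
When $\lambda=-c_I$, the second term in parentheses is smaller than the first.
Finally, $r(\partial_t-\lambda\partial_r)v=w_\lambda+\lambda v$, and $v$ and
$\Omega_{ij}v$ are $O(Er^{-1/2})$ by \eqref{sob}. Both estimates follow.
\end{proof}

\section{Global existence}

We first prove Theorem \ref{main} for compactly supported data, with $\eps_0$
independent of the support. General data are treated in Section
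\ref{sec:general}.

\subsection{Preliminaries}
We use the standard local theory \cite[\S9]{KSS}, which applies to multiple
speed systems under \eqref{sym} (see \cite{KSS3,MNS}), in the following form.
Smooth, compactly supported data that are compatible to infinite order, with
$\sup(|\nabla f|+|g|)$ small, give a smooth solution for a short time. A smooth
solution on $[0,T_*)$ with such data extends smoothly past $T_*<\infty$ if
$\sup|u'|$ stays small and $(u,\partial_tu)$ stays bounded in
$H^{11}\times H^{10}$.

We also recall the domain of dependence property. Let $u$ and $\tilde u$ be
smooth solutions, with $\sup|u'|$ small. Their difference solves
$\Box_h(u-\tilde u)=Q(u-\tilde u,\tilde u)$, with $h$ as in Proposition
\ref{prop:energy}. The usual energy inequality on backward cones shows that
$u(t,x)=\tilde u(t,x)$ if the data agree on $\{|y-x|\le2c_1t\}$. Taking $u=0$,
we see that solutions with compactly supported data vanish for large $x$. The
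property also gives uniqueness in Theorem \ref{main}, since the solution we
construct has $\sup|u'|$ small.

Next we bound the initial energy. Put
$\|F\|_{(k)}=\sum_{|\mu|\le k}\|\rho^{|\mu|}\partial_x^\mu F\|_2$. Sobolev's
lemma on rescaled dyadic annuli gives
\begin{equation}\label{wsob}
\rho^{3/2+|\mu|}|\partial_x^\mu F|\lesssim\|F\|_{(k)},\qquad|\mu|\le k-2 .
\end{equation}
For small $u'$ the equation can be solved for $\partial_t^2u$. Hence each
space-time derivative $\partial^\mu u'$ is a sum of terms
\[
\Phi(u')\,\partial_x^{\nu_1}u'\cdots\partial_x^{\nu_p}u',\qquad
p\ge1,\quad|\nu_1|+\dots+|\nu_p|=|\mu|,
\]
with $\Phi$ smooth. At $t=0$ we estimate a factor of highest order in $L^2$ and
the others by \eqref{wsob}. This gives
$\|\rho^{|\mu|}\partial^\mu u'(0)\|_2\lesssim\eps$ for $|\mu|\le10$. The
coefficients of the $\Gamma$ are $O(\rho)$ at $t=0$, so
\begin{equation}\label{initial}
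E(0)\lesssim\eps,\qquad|u'|_5(0,x)\lesssim\eps\le\eps\,\omega(0,x).
\end{equation}

\subsection{The continuity argument}\label{sec:cont}
Fix $\eta$ small enough for Proposition \ref{prop:energy} and for the local
theory, and assume \eqref{boot} on $[0,T]$. By that proposition and
\eqref{initial},
\begin{equation}\label{growth}
E(t)\lesssim\eps(1+t)^\kappa .
\end{equation}
We shall deduce that
\begin{equation}\label{improved}
|u'|_5\le C_1\eps\,\omega\quad\text{on }[0,T]\times\ext,
\end{equation}
with $C_1$ independent of $T$ and $\eps$. If $\eps_0$ is small, then
\eqref{initial}, \eqref{improved}, and continuity show that \eqref{boot} holds
for as long as the solution exists. So does \eqref{growth}, and the solution is
therefore global.

To prove \eqref{improved}, let $c_0=c_D/2$. The following three regions cover
$[0,T]\times\ext$.

\subsubsection{The region $\rho\le3(1+t)^{1/6}$}
By \eqref{near} and \eqref{growth},
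\[
\rho^{5/4}|u'|_5\lesssim\eps\rho^{19/8}(1+t)^{\kappa-1/2}\lesssim\eps,
\]
because $\frac{19}{48}+\kappa<\frac12$.

\subsubsection{The region $\rho\ge3(1+t)^{1/6}$, $r\le c_0t$}
Here $r\ge2$, $|r-c_It|\ge r$ for every $I$, and $1+t\lesssim r^6$. So
\eqref{all} gives
\[
|u'|_5\lesssim\eps r^{-3/2+12\kappa}\lesssim\eps\rho^{-5/4}.
\]

\subsubsection{The region $r\ge\max(2,c_0t)$}
Here $1+t\lesssim r$, so it suffices to prove that $r|v'|\lesssim\eps$ for
$v=\Gamma^au^I$ with $|a|\le5$. We have
\[
r|v'|\lesssim|w_{c_I}|+|v|+r|\bar\partial_Iv|,
\]
and the last two terms are $O(\eps)$ by \eqref{sob} and \eqref{good}. It
remains to bound $w_{c_I}$, which we do by integrating \eqref{transport}.

The part of $Q^I(u,u)$ with $J=K=I$ is covered by Lemma \ref{lem:null}. Every
other term contains a component different from $u^I$. Hence
\[
|Q^I(u,u)|_5\lesssim|u'|_6\Bigl(\sum_{|b|\le6}|\bar\partial_I\Gamma^bu^I|
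+\sum_{J\ne I}|(u^J)'|_6\Bigr).
\]
Now \eqref{G}, \eqref{sob}, and Lemma \ref{lem:ray} give
\begin{equation}\label{source}
\begin{aligned}
|G|&\lesssim\eps r^{-1+3\kappa}\Bigl(r^{-1/2}+\sum_{J\ne I}\jb{r-c_Jt}^{-1/2}\Bigr)\\
&\lesssim\eps\Bigl(r^{-5/4}+\sum_{J\ne I}\jb{r-c_Jt}^{-3/2}\Bigr),
\end{aligned}
\end{equation}
where the second step is Young's inequality with exponents $3/2$ and $3$.

Follow the line $dr/dt=c_I$, with $\theta$ fixed, backward from the given point
until it first meets $t=0$, $r=2$, or $r=c_0t$. At that point both $r$ and
$\jb{r-c_It}$ are $\gtrsim1+t$, so $|w_{c_I}|\lesssim\eps$ there by
\eqref{all}. Along the line, $r$ and $r-c_Jt$ are affine functions of $t$ with
the nonzero slopes $c_I$ and $c_I-c_J$. Thus \eqref{source} gives
$\int|G|\,dt\lesssim\eps$, uniformly over all such lines. By
\eqref{transport}, $|w_{c_I}|\lesssim\eps$ at the given point. This proves
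\eqref{improved}, and with it the theorem for compactly supported data.

\subsection{General data}\label{sec:general}
Extend $f$ by zero to $\K$. Since $\nabla f\in L^2(\R^3)$, Hardy's inequality
provides a constant $f_\infty\in\R^D$ with
$\|(f-f_\infty)/\rho\|_{L^2(\R^3)}\lesssim\eps$. Restricting to $\K$ shows that
$|f_\infty|\lesssim\eps$. Let $\psi_R(x)=1-\chi(x/R)$ for $R\ge2$.

\subsubsection{The case $f_\infty=0$}
The data $(\psi_Rf,\psi_Rg)$ are compactly supported and compatible, and their
norm in \eqref{small} is $O(\eps)$ uniformly in $R$. They give global solutions
$u_R$ with $|u_R'|\lesssim\eps$. By the domain of dependence property, $u_R$ is
independent of $R$ on any given compact set once $R$ is large. The limit is the
desired solution.

\subsubsection{The case $f_\infty\ne0$}
We subtract a stationary solution. Consider functions $V$ on $\ext$ with
$V|_{\partial\K}=0$ and $V/\rho\in L^2$, normed by $\|\nabla V\|_{(13)}$. By
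the Lax-Milgram lemma, Hardy's inequality, and elliptic estimates on rescaled
dyadic annuli, $\Delta V=F$ has a unique solution in this space with
$\|\nabla V\|_{(13)}\lesssim\|\rho F\|_{(12)}$. By \eqref{wsob}, functions of
$x$ alone satisfy
\[
\|\rho\,Q(V_1,V_2)\|_{(12)}\lesssim\|\nabla V_1\|_{(13)}\|\nabla V_2\|_{(13)} .
\]
The contraction principle therefore gives $U=\chi f_\infty+V$ with
\[
-c^2\Delta U=Q(U,U),\qquad U|_{\partial\K}=0,\qquad
\|\nabla U\|_{(13)}\lesssim\eps .
\]
It is smooth by elliptic regularity. Also $\|(f-U)/\rho\|_2\lesssim\eps$, and
$|U'|_{11}\lesssim\eps\rho^{-3/2}$ by \eqref{wsob}.

Now take the data $(U+\psi_R(f-U),\psi_Rg)$, which are compatible and have norm
$O(\eps)$. By the domain of dependence property, the local theory applies to
them after cutting off $U$ far away, and the solution $u$ equals $U$ for large
$x$. So $z=u-U$ vanishes on $\partial\K$ and for large $x$, satisfies
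\eqref{initial}, and solves
\[
\Box z=Q(z,z)+Q(U,z)+Q(z,U).
\]
We apply Proposition \ref{prop:energy}, Section 3, and Section \ref{sec:cont}
to $z$ in place of $u$, still forming $h$ from $u=U+z$. Assume
$\eps\le\eta$, so that $|h|+|h'|\lesssim\eta\omega$ as before. The equation was
used only through \eqref{top}, \eqref{low}, and \eqref{G}, and the new terms
affect these as follows.
\begin{itemize}
\item In \eqref{top} and \eqref{low} they contribute
$O(|U'|_{11}|z'|_{10})=O(\eta\omega|z'|_{10})$. The one term of higher order,
$Q(U,\partial_t^kY^az)$, is part of $\Box_h$.
\item In \eqref{G}, for $|a|\le6$, they contribute $O(\eps r^{-1/2}|z'|_7)$. By
\eqref{sob}, this obeys the bound for $G$ in \eqref{rayL2}. In the region
$r\ge\max(2,c_0t)$ it is $O(\eps^2r^{-3/2+\kappa})$, so \eqref{source} also
holds.
\end{itemize}
Hence $z$ satisfies \eqref{growth} and \eqref{improved}, and $u$ is global with
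$|u'|\lesssim\eps$. Letting $R\to\infty$ as before completes the proof of
Theorem \ref{main}.\qed

\end{document}
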